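\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\rad}{\mathrm{rad}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\em Proof.}\ }{\hfill$\Box$\par\medskip}

\title{Principal models with solvable Lax pairs\\ and their spectral parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lax pairs linear in the derivatives of the fields are investigated for
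principal models of arbitrary dimension with nonconstant metric. If the model
has no chiral current, then all its pairs with values in a given solvable Lie
algebra are shown to be images of a single finite-dimensional pair, so that
they have no true spectral parameter. For a general Lie algebra the question is
reduced to the semisimple quotient. The positive definite models that do have a
true parameter in a solvable algebra are classified. All metrics on the affine
group of the line whose field equations are equivalent to a solvable pair are
found.
\end{abstract}

\section{Introduction}

Lax pairs for principal models go back to \cite{zm}, and constant anisotropic
metrics were treated in \cite{cher,soch}. Hlavat\'y \cite{hla} solved the ansatz
of \cite{soch} for the solvable group $Af(1)$ of affine maps of the line. He
excluded constant metrics and found two diagonal nonconstant ones, which give
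the free model and the model with
\be ds^2=(K_1dx^2+K_2dy^2)/x. \label{hmetric}\ee
Non-semisimple groups of low dimension were examined further in \cite{hs1}, and
the model (\ref{hmetric}) is known to be Darboux integrable \cite{cv}.

The Lax pair given in \cite{hla} for (\ref{hmetric}) contains a free constant.
This constant multiplies the off-diagonal entry of triangular matrices, so a
constant conjugation removes it. One is led to ask which models, if any, have a
solvable Lax pair with a true spectral parameter. The equation for Lax pairs of
a general sigma model was studied in \cite{moh}. Marvan \cite{mar} showed that a
solvable pair is a chain of nonlocal conservation laws, and for that reason he
regarded it as degenerate. This does not decide whether different values of the
parameter give new laws. We know of no criterion for that in arbitrary dimension.

The aim of this paper is to give such a criterion. The metric, the Wess--Zumino
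term and the Lie algebra of the pair are arbitrary, and the matrices in the
ansatz may depend on the fields. The results are the following.
\begin{enumerate}
\item A solvable pair can have a true parameter only if the model has a chiral
current. In the absence of chiral currents, the parameter of any pair is true
exactly when it is true modulo the radical (Theorem \ref{t1}).
\item For positive definite metrics there is a necessary and sufficient
condition. Without the Wess--Zumino term it says that the target has a local
factor $\R^2$ or $\R\times S$, where $S$ is one of an explicit list of surfaces
containing (\ref{hmetric}) (Theorem \ref{t2}).
\item The classification of \cite{hla} extends to all metrics on $Af(1)$ and to
all solvable Lax algebras (Theorem \ref{t3}).
\end{enumerate}

Two ideas are borrowed. The description of Lax pairs by a Lie algebra with
finitely many generators follows \cite{we}, and its use together with a gauge
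normalization follows \cite{im}. The sets $\Sigma$ of Section \ref{stw} are
modelled on the cohomology jump loci of algebraic geometry \cite{gl}. The main
new step is the estimate of Section \ref{slarge}.

\section{Formulation of the models}

Let $M$ be an open ball around the origin of $\R^n$, $n\ge2$, with coordinates
$\theta^i$. It may be a chart on a Lie group. Let $L_{ij}$ be a metric of any
signature and $B_{ij}$ a two-form on $M$, both real analytic, and let $H=dB$.
The Lagrangian $(L_{ij}+B_{ij})\partial_+\theta^i\partial_-\theta^j$, where
$\partial_\pm$ are the light-cone derivatives, gives the field equations
\be {\cal E}^k:=\partial_+\partial_-\theta^k
+\Gamma^k_{ij}\partial_+\theta^i\partial_-\theta^j=0,\qquad
\Gamma^k_{ij}=\gamma^k_{ij}-\tfrac12H^k{}_{ij}. \label{eom}\ee
Here $\gamma$ are the Christoffel symbols of $L$. The generalized principal
models of \cite{hla} are the case $B=0$. We write
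$\partial_i=\partial/\partial\theta^i$ and use the two metric connections
\[ \nabla_ib_j=\partial_ib_j-\Gamma^k_{ij}b_k,\qquad
\tn_ja_i=\partial_ja_i-\Gamma^k_{ij}a_k. \]
Exchanging $\partial_+$ and $\partial_-$ exchanges $\nabla$ and $\tn$.

A {\em chiral current} is a nonzero one-form $\xi$ with $\tn\xi=0$ or
$\nabla\xi=0$. In the first case $\partial_-(\xi_i\partial_+\theta^i)=0$ on
solutions, and in the second $\partial_+(\xi_j\partial_-\theta^j)=0$. For $H=0$
a chiral current is a parallel one-form.

\section{The Lax pairs}

Let $\h$ be a finite-dimensional complex Lie algebra. We consider the operators
\be \partial_++\alpha_i(\theta)\,\partial_+\theta^i,\qquad
\partial_-+\beta_j(\theta)\,\partial_-\theta^j, \label{ansatz}\ee
where $\alpha,\beta$ are smooth $\h$-valued one-forms on $M$. The ansatz of
\cite{soch,hla} is the case $\alpha=(P+Q)g^{-1}dg$, $\beta=(P-Q)g^{-1}dg$ with
constant matrices $P,Q$.

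Put $\psi=\beta-\alpha$. The commutator of the operators (\ref{ansatz}) vanishes
on solutions of (\ref{eom}) if and only if (cf.\ \cite{moh})
\be \nabla_i\beta_j-\tn_j\alpha_i+[\alpha_i,\beta_j]=0, \label{lax}\ee
and then it equals $\psi_k{\cal E}^k$. A solution $A=(\alpha,\beta)$ of
(\ref{lax}) is called a {\em Lax pair}. It is {\em faithful} if
$\psi_1,\dots,\psi_n$ are linearly independent at generic points, which
corresponds to $\det Q\ne0$. Faithfulness is not assumed unless stated. Gauge
transformations $\alpha\mapsto g^{-1}\alpha g+g^{-1}dg$,
$\beta\mapsto g^{-1}\beta g+g^{-1}dg$, with $g$ a function on $M$, preserve
(\ref{lax}).

Let $F_{ij}=\partial_i\alpha_j-\partial_j\alpha_i+[\alpha_i,\alpha_j]$, let
$\tilde F$ be the same expression in $\beta$, and put
$T^k_{ij}=\Gamma^k_{ij}-\Gamma^k_{ji}$. Elimination of $\beta$ from (\ref{lax})
gives
\be D_i\psi_j:=\partial_i\psi_j+[\alpha_i,\psi_j]=\Gamma^k_{ij}\psi_k-F_{ij}.
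\label{e1}\ee
Elimination of $\alpha$ gives
$\partial_i\psi_j+[\beta_i,\psi_j]=\Gamma^k_{ji}\psi_k+\tilde F_{ij}$. The
difference of the two is
\be F_{ij}+\tilde F_{ij}=[\psi_i,\psi_j]+T^k_{ij}\psi_k. \label{e2}\ee
Insert (\ref{e1}) into $[D_l,D_i]\psi_j=[F_{li},\psi_j]$ and use the Bianchi
identity. The result is
\[ \partial_jF_{li}+[\beta_j,F_{li}]
=D_i(\Gamma^k_{lj}\psi_k)-D_l(\Gamma^k_{ij}\psi_k). \]
By (\ref{e1}) the right side is a linear combination of components of $\psi$ and
$F$, with scalar coefficients that depend only on $\Gamma$. We denote such
combinations by $\ell,\tilde\ell$. Together with the mirror equation we have
\be \partial_jF_{li}+[\beta_j,F_{li}]=\ell(\psi,F),\qquad
\partial_j\tilde F_{li}+[\alpha_j,\tilde F_{li}]=\tilde\ell(\psi,\tilde F).
\label{e3}\ee

\subsection{True and false spectral parameters}\label{strue}

A family $A_\lambda$, $\lambda\in\Lambda$, of $\h$-valued pairs is called
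{\em false} if there are a Lax pair $\hat A$ with values in a finite-dimensional
Lie algebra $\hat\h$ and homomorphisms $\rho_\lambda:\hat\h\to\h$ such that each
$A_\lambda$ is gauge equivalent to $\rho_\lambda(\hat A)$. Otherwise the family,
or its parameter, is called {\em true}. The set $\Lambda$ is arbitrary.

In a false family the solutions of all the linear problems are obtained from the
solution of a single one. The whole family therefore produces only finitely many
independent nonlocal quantities. For solvable algebras it would not be enough to
ask that $\lambda$ cannot be gauged away, since this holds already for $\lambda$
times an ordinary conservation law (cf.\ \cite{sak}).

By integration along the rays from the origin, every pair can be gauged to
satisfy $\theta^i\alpha_i=0$. We call such a pair {\em radial}. For a radial pair
\be \alpha_j(\theta)=\int_0^1t\,\theta^iF_{ij}(t\theta)\,dt, \label{ray1}\ee
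and on the ray $t\mapsto t\theta$ the equations (\ref{e1}), (\ref{e3}) become the
closed system
\be \frac{d\psi_j}{dt}=\theta^i(\Gamma^k_{ij}\psi_k-F_{ij}),\qquad
\frac{dF_{li}}{dt}=\theta^j\big(\ell(\psi,F)-[\psi_j,F_{li}]\big). \label{ray2}\ee
Call $\psi_i(0)$ and $F_{ij}(0)$ the {\em data} of the pair. It follows that
{\em a radial pair is analytic, is determined by its data, and takes values in
the subalgebra that they generate.}

For a family $A_\lambda$, regard each datum, as a function of $\lambda$, as one
element of the product $\prod_\Lambda\h$. Let $\F$ be the Lie algebra generated
by these finitely many elements, and let $\pi_\lambda:\F\to\h$ be the projections.

\begin{lemma}\label{l1}
The family is false if and only if $\dim\F<\infty$.
\end{lemma}
\begin{proof}
A gauge transformation conjugates the data by $g(0)$. So for a false family $\F$
lies in a homomorphic image of $\hat\h$.

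Conversely, let $\dim\F<\infty$ and make all members radial, with $g(0)=1$. There
is a finite set $\Lambda_0$ such that $\F$ embeds in $\prod_{\Lambda_0}\h$. The
direct sum $\hat A$ of the $A_\lambda$, $\lambda\in\Lambda_0$, is a radial pair
with values in $\F$ whose data are the generators. For every $\lambda\in\Lambda$
the radial pairs $\pi_\lambda(\hat A)$ and $A_\lambda$ have the same data, so
they coincide.
\end{proof}

A finite-dimensional Lie algebra has only finitely many ideals with semisimple
quotient. Hence, if $\h$ is semisimple and the data of each member generate it,
the family is true exactly when it contains infinitely many pairs that are
inequivalent under gauge transformations and automorphisms. This is the usual
meaning of a spectral parameter.

\subsection{Twisted conservation laws}\label{stw}

A pair with values in $\C$ is a {\em conservation law}. We write it as
$\chi=(p,q)$ and put $\kappa=q-p$. The radial conservation laws form a
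finite-dimensional vector space $\cal C$, on which we fix a norm. By (\ref{e1}),
an element of $\cal C$ with $\kappa\equiv0$ is zero. If $\chi\neq0$ and $dq=0$,
then $\chi$ is gauge equivalent to $(-\kappa,0)$ and $\tn\kappa=0$. Similarly
$dp=0$ gives $\nabla\kappa=0$.

Fix a radial pair $A^0=(p^0,q^0)$ of matrices acting on a space $V$. For
$\chi\in\cal C$ put $\bp=p^0+p\,1$, $\bq=q^0+q\,1$ and $\bk=\bq-\bp$. A
{\em twisted law} is a pair of $V$-valued one-forms $(a,b)$ satisfying
\be \nabla_ib_j+\bp_ib_j=\tn_ja_i+\bq_ja_i. \label{tw}\ee
Equivalently,
\be \alpha=\begin{pmatrix}\bp&a\\0&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}\bq&b\\0&0\end{pmatrix} \label{block}\ee
is a Lax pair. The laws $(df+\bp f,\,df+\bq f)$, with $f$ a $V$-valued function,
are called {\em trivial}. Adding one of them is a gauge transformation of
(\ref{block}).

Let $Z(\chi)$ be the space of twisted laws with $\theta^ia_i=0$. They are
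analytic. Its trivial elements are those with constant $f$. They form a subspace
of dimension at most $\dim V$, with equality unless a nonzero vector is
annihilated by all values of $\bp$ and $\bq$. An element of $Z(\chi)$ that is
trivial on a small ball is trivial on $M$, because $f$ extends analytically by
integrating $df+\bp f=a$ along the segments from the centre of that ball. We define
\[ \Sigma(A^0)=\{\chi\in{\cal C}:\ \dim Z(\chi)>\dim V\}, \]
and write $\Sigma_0$ for the case $V=\C$, $A^0=0$. Every $\chi\in\Sigma(A^0)$ has
a nontrivial twisted law.

\begin{lemma}\label{l2}
If $\Sigma(A^0)$ is bounded, then it is finite.
\end{lemma}
\begin{proof}
An element of $Z(\chi)$ is recovered from the upper right block $v$ of the data
of (\ref{block}) by means of (\ref{ray1}), (\ref{ray2}). The upper right block of
(\ref{ray2}) is a linear system whose coefficients are affine in $\chi$.
Integrating it for an arbitrary $v$ gives forms $a,b$ that are linear in $v$ and
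entire in $\chi$. The requirement that they belong to $Z(\chi)$ and have data $v$
is a set of linear equations for $v$ with coefficients entire in $\chi$. Thus
$\Sigma(A^0)$ is the common zero set of a collection of minors, which are entire
functions on $\cal C$. A compact analytic subset of a complex vector space is finite.
\end{proof}

\subsection{Solutions for large $\chi$}\label{slarge}

Suppose that $\chi_m\in\Sigma(A^0)$ and $s=s_m:=\|\chi_m\|\to\infty$. After passing
to a subsequence, $\chi_m/s\to\hat\chi=(\hat p,\hat q)\ne0$. Take any point where
$\hat\kappa=\hat q-\hat p$ does not vanish. Number the coordinates so that
$\hat\kappa_1\ne0$ on a closed ball $\Omega$ around that point.

We drop the index $m$ and assume that it is large. The symbol $O(s^k)$ stands for
a matrix function on $\Omega$ whose derivatives of each order, including order
zero, are bounded by a constant times $s^k$. Such relations can be
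differentiated. Since $\cal C$ is finite-dimensional, $\bp,\bq=O(s)$ and
$\bk_1^{-1}=O(s^{-1})$.

Choose a nontrivial $(a,b)\in Z(\chi)$ and put
\[ u=b-a,\qquad \Phi=da+\bp\wedge a,\qquad \Psi=db+\bq\wedge b. \]
These are the upper right blocks of $\psi$, $F$ and $\tilde F$ for the pair
(\ref{block}). Adding a trivial law changes $u$ to $u+\bk f$, so on $\Omega$ we can
arrange that $u_1=0$. Let $U$ be the column of all components of $\Phi$ and $\Psi$.
The upper right blocks of (\ref{e2}) with $i=1$ and of (\ref{e1}) with $j=1$ are
\[ \bk_1u_j+T^k_{1j}u_k=\Phi_{1j}+\Psi_{1j},\qquad
\bk_1a_i=\Phi_{i1}-\Gamma^k_{i1}u_k. \]
They give
\be u,\ a,\ b=O(s^{-1})\,U. \label{small}\ee
The upper right block of the first equation (\ref{e3}) is
\[ \partial_j\Phi_{li}+\bq_j\Phi_{li}-(d\bp+\bp\wedge\bp)_{li}\,b_j=\ell(u,\Phi), \]
and the second is analogous. We use (\ref{small}), absorb the fixed matrices
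$p^0,q^0$ into the bounded terms, and treat $\Phi,\Psi$ as columns of functions.
Then
\be (d+q)\Phi=C_1\Phi+C_2\Psi,\qquad (d+p)\Psi=C_3\Phi+C_4\Psi, \label{sys}\ee
where $p,q$ are the scalar forms and $C_1,\dots,C_4=O(1)$ are matrices of one-forms.

{\em The column $U$ vanishes nowhere on $\Omega$.} Otherwise it would vanish
identically by (\ref{sys}), and by (\ref{small}) the law would be trivial.

Now apply $d+q\wedge$ to the first equation (\ref{sys}). Since
$(d+q)\Psi=\kappa\Psi+O(1)U$, we obtain
\be dq\;\Phi+E\Psi=O(1)\,U,\qquad E:=C_2\wedge\kappa=O(s). \label{curv}\ee
Apply $\partial_1+q_1$ to the components of (\ref{curv}). By (\ref{sys}), every
resulting term is $O(s)U$ except $\kappa_1E\Psi$. Hence $E\Psi=O(1)U$, and this
term can be dropped from (\ref{curv}). The second equation (\ref{sys}) is treated
in the same way. We arrive at the basic estimate
\be dq\;\Phi=O(1)\,U,\qquad dp\;\Psi=O(1)\,U. \label{key}\ee
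At each point one of $|\Phi|$, $|\Psi|$ is at least $|U|/2$. Therefore
\be \min(|dp_m|,|dq_m|)\le\mbox{const}\quad\mbox{on }\Omega. \label{min}\ee

\begin{lemma}\label{l3}
If $\Sigma(A^0)$ is infinite, it contains a sequence with
$\|\chi_m\|\to\infty$ and $\chi_m/\|\chi_m\|\to\hat\chi$, where $d\hat q=0$ or
$d\hat p=0$. In particular, the model has the chiral current $\hat\kappa$.
\end{lemma}
\begin{proof}
By Lemma \ref{l2} there is a sequence as above. If neither $d\hat p$ nor
$d\hat q$ vanishes identically, then by analyticity there is a point where
$\hat\kappa$, $d\hat p$ and $d\hat q$ are all nonzero. At that point both
$|dp_m|$ and $|dq_m|$ tend to infinity, contrary to (\ref{min}).
\end{proof}

\subsection{Models without chiral currents}

The next lemma passes from twisted laws to arbitrary Lax pairs.

\begin{lemma}\label{l4}
Let $A_\lambda$ be a family with values in $\h$ whose projection to $\h/\rad\h$
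is false. If all the sets $\Sigma(A^0)$ are finite, then $A_\lambda$ is false. If
$\h$ is solvable, it suffices that $\Sigma_0$ be finite.
\end{lemma}
\begin{proof}
Make all members radial, and put $N=\dim\h$ and $\g_\lambda=\pi_\lambda(\F)$. By
Lemma \ref{l1}, the image of $\F$ in $\prod_\Lambda\h/\rad\h$ is
finite-dimensional, and the kernel is solvable. So $\F$ has a solvable ideal whose
quotient $\s$ is finite-dimensional and semisimple. For solvable $\h$ we have
$\s=0$. The proof of Lemma \ref{l1} also provides a radial $\s$-valued pair
$A^\s$ whose data are the images of the generators of $\F$.

The algebra $\g_\lambda/\rad\g_\lambda$ is a quotient of $\s$. By Lie's theorem
every irreducible $\g_\lambda$-module is therefore of the form $W=V\otimes c$,
where $V$ is an irreducible $\s$-module and $c$ is a character of $\g_\lambda$.
Let $A^V$ be the image of $A^\s$ in $V$, and let $\chi=c(A_\lambda)\in\cal C$.
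Then $A_\lambda$ acts in $W$ as $A^V+\chi\,1$, because both are radial pairs with
the same data. The $\F$-module $W$ is determined by $V$ and $\chi$, and there are
only finitely many $V$ with $\dim V\le N$.

We claim that only finitely many irreducible $\F$-modules occur as composition
factors of the adjoint modules $\g_\lambda$, $\lambda\in\Lambda$. The ideal
$\n=[\g_\lambda,\rad\g_\lambda]$ is nilpotent and $\g_\lambda/\n$ is reductive.
The factors of $\g_\lambda/\n$ have $\chi=0$. The terms of the lower central
series of $\n$ have successive quotients that are images of tensor powers of
$\n/[\n,\n]$, of degree at most $N$. So it is enough to treat a nontrivial
composition factor $W=V\otimes c$ of $\n/[\n,\n]$.

The module $\n/[\n,\n]$ over the reductive algebra $\g_\lambda/\n$ is a sum of
tensor products of irreducible $\s$-modules with modules over the centre. Hence
each of its composition factors is also a quotient. Thus $\g_\lambda$ has a
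quotient that is an extension of $\g_\lambda/\n$ by the abelian ideal $W$. The
cohomology of a reductive Lie algebra with coefficients in a nontrivial
finite-dimensional irreducible module vanishes \cite[Theorem 10]{hoch}, so this
extension splits.

Consequently $\g_\lambda$ acts on $W\oplus\C$ by matrices of the shape
(\ref{block}), and its image contains all matrices whose only nonzero block is the
upper right one. The image of $A_\lambda$ defines an element $(a,b)$ of $Z(\chi)$
for $A^0=A^V$. If it were trivial, the whole image of $\g_\lambda$ would
annihilate a vector $(-f,1)$, which is impossible. Also, no nonzero vector of $W$
is annihilated by $\g_\lambda$. Hence $\dim Z(\chi)>\dim V$, that is,
$\chi\in\Sigma(A^V)$. These sets are finite, and the claim follows.

Let $\cal U$ be the enveloping algebra of $\F$. It is finitely generated, and $\F$
is a finitely generated $\cal U$-module. Let $I\subset\cal U$ be the common
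annihilator of the finitely many composition factors. Then
$\dim{\cal U}/I<\infty$, and $I^N$ annihilates every $\g_\lambda$, so $I^N\F=0$.
Over a finitely generated algebra, a submodule of finite codimension in a finitely
generated module is again finitely generated. By induction each $I^k\F$ is
finitely generated and each $I^k\F/I^{k+1}\F$ is finite-dimensional. Thus
$\dim\F<\infty$, and Lemma \ref{l1} applies.
\end{proof}

The projection of a false family is false. Lemmas \ref{l3} and \ref{l4} therefore
give the first result.

\begin{theorem}\label{t1}
Let the model (\ref{eom}), of any dimension and signature, have no chiral current.
A family of Lax pairs with values in $\h$ is true if and only if its projection to
the semisimple algebra $\h/\rad\h$ is true. In particular, if $\h$ is solvable,
then all $\h$-valued Lax pairs of the model are, up to gauge, homomorphic images
of one pair with values in a finite-dimensional Lie algebra.
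\end{theorem}

\subsection{Solution for positive definite metrics}

One chiral current is not sufficient for a true parameter. A second object is
needed, namely a one-form $a$ such that
\be \tn_ja_i+q_ja_i=0 \label{para}\ee
for some conservation law $(p,q)$. After multiplication by the exponential of the
potential of that law, $a_i\partial_+\theta^i$ is annihilated by $\partial_-$. Such
currents are the classical parafermions familiar from coset models \cite{bcr}.
The case $p=q=0$ is allowed. We denote by $af(1)$ the complex Lie algebra with the
bracket $[t_1,t_2]=t_2$.

\begin{theorem}\label{t2}
For a positive definite metric the following are equivalent.
\begin{enumerate}
\item[(i)] There is a true family of Lax pairs with values in some solvable Lie algebra.
\item[(ii)] Possibly after exchanging $\partial_+$ and $\partial_-$, there are a
real one-form $\xi\ne0$ with $\tn\xi=0$, a conservation law $(p,q)$, and a complex
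solution $a\neq0$ of (\ref{para}) orthogonal to $\xi$.
\end{enumerate}
In that case a true family with values in $af(1)$ is
\be \alpha=(p+\lambda\xi)\,t_1+a\,t_2,\qquad\beta=q\,t_1,\qquad\lambda\in\C.
\label{family}\ee
If $H=0$, these conditions are also equivalent to
\begin{enumerate}
\item[(iii)] Near some point the metric is a product $\R\times S\times M'$, where
$M'$ is arbitrary and $S$ is a line or a surface with
\be ds^2=\frac{dx^2+dy^2}{R(x)},\qquad R'=c_1+c_2R, \label{soliton}\ee
for real constants $c_1,c_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
A form with $\tn\xi=0$ has constant length. We take it to be a unit form and
denote the dual vector field by $X$.

\medskip\noindent{\em (ii) implies (i).} By (\ref{para}), $(a,0)$ is a twisted law
for $\chi_\lambda=(p+\lambda\xi,q)$, so (\ref{family}) is a Lax pair. If this law
is trivial, then $df+qf=0$ and $a=(\lambda\xi-\kappa)f$. Here $f$ vanishes
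nowhere, so $a(X)=0$ forces $\kappa(X)=\lambda$. This happens for at most one
$\lambda$. For every other value $\chi_\lambda$ is not gauge equivalent to zero and
the law is nontrivial.

For those values the data generate $af(1)$. Otherwise, in the radial gauge, the
pair would take values in the line of $t_2$ or of $t_1+ft_2$ with constant $f$, and
$\chi_\lambda$ would vanish or the law would be trivial. So the adjoint module of
$\F$ has the one-dimensional composition factor $\C t_2$, whose weight is given on
the generators by the data of $\chi_\lambda$. These weights are distinct. Hence
$\dim\F=\infty$.

\medskip\noindent{\em (i) implies (ii).} Assume (i) and suppose that (ii) fails.
The spaces of $\tn$-parallel and of $\nabla$-parallel forms are spanned by real
forms. Each has dimension at most one, since two orthogonal parallel forms would
give (ii) with $p=q=0$. By Lemma \ref{l4} the set $\Sigma_0$ is infinite. By Lemma
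\ref{l3} and the mirror symmetry we may take a sequence in $\Sigma_0$ with
$d\hat q=0$ and $\hat\kappa=c\,\xi$, where $c\neq0$ and $\tn\xi=0$.

The equation $\tn\xi=0$ says that $X$ is a Killing field and that $d\xi$ is a
constant multiple of $i_XH$. Since $dH=0$, the flow of $X$ preserves $H$, and
hence the connections. Moreover $\partial_jX^k=-\Gamma^k_{ij}X^i$, so for all
one-forms $a,b$
\be X^i\nabla_ib_j=(\Lie_Xb)_j,\qquad X^i\tn_ja_i=\partial_j\big(a(X)\big).
\label{contr}\ee

Let $(p,q)$ be any conservation law and put $h=p(X)$. Contracting
$\nabla_iq_j=\tn_jp_i$ with $X^i$ gives $\Lie_Xq=dh$. Therefore
\[ \Lie_X(p,q)-(dh,dh)=(i_Xdp,\,0) \]
is a conservation law. So $i_Xdp$ is $\tn$-parallel and is a multiple of $\xi$. It
vanishes on $X$, and so
\[ i_Xdp=0,\qquad \Lie_Xp=\Lie_Xq=dh. \]
It follows that $\Lie_X+h$ maps solutions of (\ref{tw}), with $\bp=p$ and $\bq=q$,
to solutions.

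For such a solution, contraction of (\ref{tw}) with $X^i$ gives
$(\Lie_X+h)b=(d+q)\,a(X)$. Subtracting from $(\Lie_X+h)(a,b)$ the trivial law with
$f=a(X)$, we are left with the twisted law $(i_X\Phi,0)$. Thus $i_X\Phi$ solves
(\ref{para}), and it is orthogonal to $\xi$. Since (ii) fails,
\be i_X\Phi=0. \label{ixphi}\ee
Adding a trivial law changes $\Phi$ by $f\,dp$, so (\ref{ixphi}) holds also in the
gauge of Section \ref{slarge}.

We now return to the sequence. Contract the identity
$d\Phi+p\wedge\Phi=dp\wedge a$ with $X$ and use (\ref{ixphi}) and (\ref{small}).
This gives $(\Lie_X+p(X))\Phi=O(1)U$. On the other hand (\ref{sys}) gives
$(\Lie_X+q(X))\Phi=O(1)U$. Hence $\kappa(X)\Phi=O(1)U$. Since
$\kappa(X)/s\to c$, we conclude that
\be \Phi=O(s^{-1})\,U. \label{phismall}\ee
So $|\Psi|\ge|U|/2$, and by (\ref{key}) the forms $dp_m$ are bounded on $\Omega$.
Thus $d\hat p=0$, which implies $\nabla\xi=0$. The mirror image of the argument now
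applies with the same $X$ and gives $\Psi=O(s^{-1})U$. Together with
(\ref{phismall}) this contradicts $U\ne0$.

\medskip\noindent{\em (ii) implies (iii) for $H=0$.} Both connections are now the
Levi-Civita one. By (\ref{para}) the complex line spanned by $a$ is parallel. So
the real and imaginary parts of $a$ span a parallel subbundle of rank one or two
orthogonal to $\xi$. The local de Rham theorem gives a product
$\R\times S\times M'$ with $\dim S\le2$. If $S$ is flat, we are done.

Otherwise restrict $a,p,q$ to a leaf $S$, which is totally geodesic, and write its
metric as $e^{2\varphi}dz\,d\bar z$. Where the Gauss curvature $K$ is nonzero, the
line of $a$ is invariant under the curvature operator, which is a multiple of the
rotation by a right angle. So $a=f\,dz$ for a suitable orientation. Then
(\ref{para}) gives
\be q=2\varphi_z\,dz-df/f,\qquad dq=-iK\,\mathrm{vol}. \label{qform}\ee
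By (\ref{e1}) the form $\kappa$ is Killing, and by (\ref{e2}) we have $dp=-dq$.
Hence $k=\mathrm{Im}\,\kappa$ is a real Killing form with $dk=-2K\,\mathrm{vol}$.
Near a point where $k\ne0$, choose oriented isothermal coordinates in which the
dual vector is $\partial_y$. Then $e^{-2\varphi}=R(x)$, $k=dy/R$ and
$K\,\mathrm{vol}=\frac12(R'/R)'\,dx\wedge dy$. So $(1/R)'=-(R'/R)'$, which
integrates to (\ref{soliton}).

\medskip\noindent{\em (iii) implies (ii) for $H=0$.} Let $\xi$ be the length
element of the factor $\R$. If $S$ is a line, let $a$ be its length element and
$p=q=0$. For the surface (\ref{soliton}) take
\[ a=R^{-1/2}e^{-ic_2y/2}(dx+i\,dy),\qquad q=-p=-\frac{ic_1}{2R}\,dy. \]
The form $q$ is Killing, so $(p,q)$ is a conservation law, and the first equation
(\ref{qform}) holds. Local Killing fields of a simply connected analytic Riemannian
manifold extend globally \cite{nom}, and so do local parallel sections of an
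analytic connection. Hence $q$, $\xi$ and $a$ extend to $M$.
\end{proof}

Up to scale and an affine change of coordinates, the nonflat surfaces
(\ref{soliton}) have $R=x$, $1+e^x$, $1-e^x$ or $e^x-1$. The first is
(\ref{hmetric}) and the second is the cigar. The same surfaces appear in the study
of Darboux integrable wave maps \cite{cv}.

\subsection{Solution for $Af(1)$}

Let $n=2$, so that $H=0$, and let the signature be arbitrary. Every metric on
$Af(1)$, diagonal or not, is of this type.

\begin{theorem}\label{t3}
Near a generic point, a two-dimensional model has a faithful Lax pair with values
in a solvable Lie algebra if and only if its metric can be written as
\be ds^2=\frac{dx^2\pm dy^2}{R(x)},\qquad R'''=4\omega R', \label{saus}\ee
with a constant $\omega$. The pair can be chosen with values in $af(1)$ if and only
if, in addition, the curvature is not a nonzero constant.
\end{theorem}
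\begin{proof}
We first find all nontrivial twisted laws with $V=\C$, $A^0=0$ and $\chi\ne0$. They
are analytic, so we may complexify and write $ds^2=dz\,dw/R$. The Killing field dual
to $\kappa$ has the form $v_1(z)\partial_z+v_2(w)\partial_w$. If $v_1$ or $v_2$
vanishes identically, the metric is flat. Otherwise we choose $z=x+y$, $w=x-y$ so
that the field is a multiple of $\partial_y$. Then $R=R(x)$, and the nonzero
Christoffel symbols are $\Gamma^z_{zz}=\Gamma^w_{ww}=-R'/2R$. The form $\kappa$
determines $\chi$ up to gauge, so we may take
\[ p=\mu\,dw/R,\qquad q=\mu\,dz/R,\qquad\mu\ne0. \]

The $(z,w)$ component of (\ref{tw}) is $\partial_zb_w=\partial_wa_z$. After
subtracting a trivial law we therefore have $a_z=b_w=0$. The $(z,z)$ and $(w,w)$
components then give
\[ a=\sigma(z)\,dw/R,\qquad b=\tau(w)\,dz/R. \]
In terms of $Y=\sigma(z)-\tau(w)$, the remaining component is
\be R\,Y_x=(\tfrac12R'-\mu)\,Y,\qquad\mbox{while}\qquad Y_{xx}=Y_{yy}. \label{yeq}\ee
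If $Y\equiv0$, then $(a,b)$ is a constant multiple of $(p,q)$ and is trivial. If
$Y\not\equiv0$, the pair (\ref{block}) is faithful, because
$\kappa\wedge u=-\mu Y\,dz\wedge dw/R^2$.

The first equation (\ref{yeq}) gives $Y=f_1(x)f_2(y)$ with
$f_1'/f_1=(R'-2\mu)/2R$. The second says that $f_1''/f_1=f_2''/f_2$ is a constant
$\omega$. So a nonzero solution exists if and only if
\be R'^2-2RR''+4\omega R^2=4\mu^2. \label{req}\ee
Differentiation of (\ref{req}) gives $R'''=4\omega R'$. Conversely, this equation
makes the left side of (\ref{req}) constant, and so defines $\mu^2$, possibly zero.
The curvature is then
\[ K=\tfrac12R(\log R)''=\tfrac12(4\omega R-R'')-2\mu^2/R, \]
and the first term is constant. For nonconstant $R$, the curvature is therefore
nonconstant exactly when $\mu\ne0$. The flat metric $R=1$ solves (\ref{req}) for
every $\mu$.

A surface of nonconstant curvature has at most one independent Killing field. In
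that case $\kappa$ is a multiple of a real form, and the coordinates can be chosen
with $x$ real and $y$ real or imaginary. A faithful $af(1)$-valued pair has
$\kappa\wedge u\not\equiv0$, so it has $\chi\neq0$ and a nontrivial twisted law. This
proves the statement about $af(1)$.

Metrics of constant curvature have the form (\ref{saus}), and two independent
Killing forms give them a faithful abelian pair. Finally, let the curvature be
nonconstant, and let the data of a faithful radial pair generate a solvable algebra
$\g$. Then $\dim\g\ge2$. Characters of $\g$ inject into $\cal C$, which has dimension
at most one. So $[\g,\g]$ is nonzero and has codimension one. By Lie's theorem it
contains an ideal of $\g$ of codimension one, and the quotient of $\g$ by this ideal
is $af(1)$. The image of the pair generates $af(1)$, so it gives a nontrivial twisted
law with $\chi\ne0$, and (\ref{saus}) follows.
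\end{proof}

The function $R$ in (\ref{saus}) is a polynomial of degree at most two or a
combination of $1$ and $e^{\pm2\sqrt\omega x}$. The list includes (\ref{hmetric}),
the cigar and the sausage \cite{foz}. Two-dimensional models whose field equations
are the flatness of an $af(1)$-valued connection are known from Poisson--Lie
T-duality \cite{ks,hs2}. The point of Theorem \ref{t3} is that the list is complete.

\section{Particular models}

A nonflat surface has no parallel one-form. By Theorem \ref{t1}, {\em no nonflat
metric on $Af(1)$ has a solvable Lax pair with a true spectral parameter.} Thus the
removability of the constant in the pair of \cite{hla} cannot be cured by a larger
solvable algebra or by field-dependent matrices $P,Q$.

Next consider a constant, that is left-invariant, positive definite metric on an
arbitrary Lie group, with $B=0$. The eigenvalues of its Ricci tensor are constant.
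The curvature of (\ref{soliton}) is $-\frac12c_1(c_2+c_1/R)$, which is constant only
if it is zero. By Theorem \ref{t2}, {\em such a model has a true parameter in a
solvable algebra if and only if its metric locally splits off a Euclidean plane.}

Theorem \ref{t2} also shows how to obtain a true parameter from (\ref{hmetric}): it
is enough to add one free field. On the group $\R\times Af(1)$ take the
left-invariant forms $J^0=d\theta_0$, $J^1=d\theta_1$, $J^2=e^{-\theta_1}d\theta_2$
and the metric
\[ ds^2=(J^0)^2+e^{\theta_1}\big((J^1)^2+(J^2)^2\big). \]
This is $d\theta_0^2+(dx^2+dy^2)/x$ with $x=e^{\theta_1}$ and $y=\theta_2$. Put
$z=x+iy$. Then
\[ p=\frac{dz}{2x},\qquad q=\frac{d\bar z}{2x},\qquad a=\frac{dz}{x},\qquad
\xi=d\theta_0 \]
satisfy condition (ii). Indeed, $q-p$ is Killing, $p+q$ is closed, and
$\nabla dz=(dz/2x)\otimes dz$. Add a central generator $t_0$ to $af(1)$. We obtain
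the Lax operators
\begin{align*}
&\partial_++J^0_+\,t_0+\big(\tfrac12(J^1_++iJ^2_+)+\lambda J^0_+\big)t_1
+(J^1_++iJ^2_+)\,t_2,\\
&\partial_-+\tfrac12(J^1_--iJ^2_-)\,t_1.
\end{align*}
They take values in the complexified Lie algebra of the group. They have the form
used in \cite{hla}, with constant $P,Q$, and $\det Q\ne0$ for all $\lambda$. Modulo
$t_0$ they form the family (\ref{family}), so $\lambda$ is a true spectral parameter.

\section{Conclusion}

For Lax pairs of the form (\ref{ansatz}), a solvable algebra can carry a true spectral
parameter only if the model has a chiral current. Without such a current, every true
parameter is already present in the semisimple quotient. For positive definite metrics
of any dimension, the exact condition in the solvable case is a chiral current together
with an orthogonal parafermion of the same chirality. If $H=0$, this means a local factor
$\R^2$ or $\R\times S$ with $S$ given by (\ref{soliton}). On $Af(1)$ the metrics with a
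faithful solvable pair are locally those of (\ref{saus}).

For indefinite metrics Theorem \ref{t1} gives only a necessary condition. The proof of
Theorem \ref{t2} does not cover null chiral currents, and we leave that case open. Pairs
that are nonlinear in the derivatives of the fields have not been considered.

\end{document}
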